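\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\asc}{\operatorname{asc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The Singular Locus of a\\ Regular Nilpotent Hessenberg Variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small {\bf Abstract.}
Let $Y(h)\subset GL_n(\mc)/B$ be the regular nilpotent Hessenberg variety of an indecomposable Hessenberg function $h\ne(n,\dots,n)$, and let $\kappa$ be the least value of $h(j)-j$ with $h(j)<n$. We determine the dimension of the singular locus of $Y(h)$ for every such $h$. Its codimension is $2\kappa$, except for two explicit families with $\kappa\le2$, where it is $2\kappa-1$. We then take up the problem of Abe and Insko of deciding when the singular locus is a union of Hessenberg--Schubert varieties, and we solve it for all $h$ with $\kappa\ge3$. In that range the answer is positive only for a short list of functions, each having at most three corners. With no condition on $\kappa$, the answer is negative for a proportion of Hessenberg functions tending to $1$ as $n\to\infty$.}

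\section{Introduction}

Hessenberg varieties were introduced by De Mari, Procesi and Shayman \cite{DPS}, who showed that those attached to a regular semisimple operator are smooth. Those attached to a regular nilpotent operator are usually singular, and their singular loci are known only in special cases. For the Peterson variety, whose singularities were first studied by Kostant \cite{KOS}, the singular locus was found by Insko and Yong \cite{IY} in type $A$, and by Insko, Precup and Woo \cite{IPW} in all types. Escobar, Precup and Shareshian \cite{EPS} treated the Hessenberg varieties of codimension one. Horiguchi and Shirato \cite{HS} described the singular points in one affine chart for a further family. For an arbitrary Hessenberg function in type $A$, Abe and Insko \cite{AI} found the singular permutation flags and decided when the variety is normal, that is, when the singular locus has codimension at least two. They observed that the singular loci in \cite{IY} and \cite{EPS} are unions of Hessenberg--Schubert varieties, and asked when this happens in general \cite[Open Problem 6.1]{AI}.

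In this note we compute the exact codimension of the singular locus for every Hessenberg function in type $A$. We also answer the question of Abe and Insko for all Hessenberg functions whose graph is $3$-connected, and for almost all Hessenberg functions in the asymptotic sense. For graphs which are not $3$-connected, our answer to their question is not a complete classification.

\section{Preliminary Remarks}

Let $B\subset GL_n(\mc)$ be the group of upper triangular matrices and $U$ its unipotent radical. We identify $GL_n/B$ with the variety of complete flags $V=(V_j)$ in $\mc^n$. Write $E_{kl}$ for the matrix units, and put $N=\sum_k E_{k,k+1}$. A {\em Hessenberg function} is a nondecreasing map $h$ from $\{1,\dots,n\}$ to itself with $h(j)\ge j$. It defines the variety
$$Y(h)=\{V\mid NV_j\subset V_{h(j)}\ \text{for all } j\}.$$
If $h(j)=j$ for some $j<n$, then $Y(h)$ is a product of two smaller varieties of the same kind. If $h(1)=n$, it is the flag variety. So we assume throughout that
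$$h(j)>j\ \text{ for } j<n,\qquad h(1)<n.$$
The symbol $h'$ will denote a Hessenberg function with no such restrictions.

Write $i\prec j$ if $h(i)<j$. This relation is transitive. The {\em graph of $h$} has vertices $1,\dots,n$, and $i<j$ are adjacent if $i\not\prec j$. A set of vertices is connected if and only if any two successive elements of it are adjacent. Put
$$\kappa=\min\{h(j)-j\mid h(j)<n\}.$$
This is the vertex connectivity of the graph. Vertices which differ by at most $\kappa$ are adjacent. We will also use the following fact:
\begin{equation}\label{eqDEG}
\begin{array}{l}
\text{if $i\prec l$, then $i$ has at least $\kappa$ larger neighbors}\\
\text{and $l$ has at least $\kappa$ smaller neighbors.}
\end{array}
\end{equation}
The first half is the definition of $\kappa$. For the second, take the largest $j$ with $j\prec l$. Then $l$ is adjacent to $j+1,\dots,h(j)$.

A {\em corner} of $h$ is a pair $(a,b)$ with $b=h(a)<h(a+1)$. We list the corners in increasing order as $(a_1,b_1),\dots,(a_r,b_r)$. The operator $N$ is self-adjoint for the antidiagonal symmetric form. Taking orthogonal complements therefore permutes the Schubert cells and carries $Y(h)$ onto $Y(h^*)$, where the {\em dual} function $h^*$ has corners $(n-b_i,n-a_i)$.

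We index Schubert cells by {\em words} $p=(p_1,\dots,p_n)$, meaning orderings of $1,\dots,n$. Let $w$ be the permutation matrix with $we_{p_k}=e_k$, and put
$$C_p(h)=Y(h)\cap UwB/B.$$
A {\em Hessenberg--Schubert variety} is the closure of a nonempty $C_p(h')$, for some $p$ and some $h'$. If $V=uwB$ with $u\in U$, we call $A=u^{-1}Nu$ a {\em matrix of $V$}. The $U$-conjugates of $N$ are exactly the strictly upper triangular matrices with all entries $A_{k,k+1}$ equal to $1$. Let $\cA_p(h)$ be the set of those which satisfy
$$A_{kl}=0\quad\text{whenever } p_l\prec p_k.$$
Then $V\in C_p(h)$ if and only if $A\in\cA_p(h)$, and the same holds for any $h'$. Hence $C_p(h)$ is nonempty exactly when $p_{k+1}\not\prec p_k$ for all $k$, and we then call $p$ {\em admissible}. An edge of the graph is {\em ascending} in $p$ if its smaller end comes first in $p$. Let $\asc(p)$ be the number of ascending edges.

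We need three published facts. First, $Y(h)$ is irreducible of dimension $\sum_j(h(j)-j)$; see \cite{AT}. Second, for admissible $p$, the cell $C_p(h)$ is an affine space of codimension $\asc(p)$ in $Y(h)$; see \cite{TYM}. Third, the equations $(g^{-1}Ng)_{ij}=0$, for $j\prec i$, define $Y(h)$ as a reduced scheme, so that $Y(h)$ is a local complete intersection; see \cite{ADGH}.

Finally, the one parameter group $\operatorname{diag}(s^{n},s^{n-1},\dots,s)$ rescales $N$, and so it preserves every Hessenberg--Schubert variety. It also contracts $UwB/B$ to $wB$. Thus a Hessenberg--Schubert variety which meets $UwB/B$ contains $wB$.

\section{Statements of Results}

For $1\le j<n$, let $e(j)$ be the number of edges joining $\{1,\dots,j\}$ to $\{j+1,\dots,n\}$. We say that $j$ is {\em thin} if $e(j)<\min(j,n-j)$.

\begin{theorem}\label{thmCODIM}
The codimension of $\Sing Y(h)$ in $Y(h)$ is $2\kappa-1$ if $\kappa\le2$ and there is a thin $j$ with $e(j)=2\kappa-1$. In every other case it is $2\kappa$.
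\end{theorem}

The criterion for codimension one contained in this statement is the normality theorem of Abe and Insko \cite[Theorem 5.7]{AI}. Theorem \ref{thmCODIM} decides all of Serre's conditions $R_k$. For instance, a local complete intersection which is regular in codimension three is locally factorial \cite[XI, 3.14]{SGA}, so $Y(h)$ is locally factorial whenever $\kappa\ge3$. The proof also identifies the largest components of the singular locus once $\kappa\ge4$.

\begin{theorem}\label{thmTOP}
Suppose $\kappa\ge4$. The irreducible components of $\Sing Y(h)$ of maximal dimension correspond to the pairs $i\prec l$ such that $i$ has exactly $\kappa$ larger neighbors and $l$ has exactly $\kappa$ smaller neighbors. The component of $(i,l)$ is the closure of $C_p(h)$, where $p$ starts with $i$, ends with $l$, and is decreasing in between.
\end{theorem}

One might expect from this, and from \cite{IY,EPS}, that the smaller components are also Hessenberg--Schubert varieties. In fact this almost never holds for all of them. We read the question of Abe and Insko as one about subvarieties of the flag variety, rather than about abstract isomorphism. As in \cite{AI}, the Hessenberg--Schubert varieties may belong to functions other than $h$.

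\begin{theorem}\label{thmUNION}
Suppose $\kappa\ge3$. Then $\Sing Y(h)$ is a union of Hessenberg--Schubert varieties if and only if one of the following holds:
\begin{itemize}
\item[(i)] $r=1$;
\item[(ii)] $r=2$ and $\min(a_1,\ a_2-a_1,\ b_2-b_1,\ n-b_2)=1$;
\item[(iii)] $r=3$ and, after possibly replacing $h$ by $h^*$,
$$a_1=1,\qquad a_2=2,\qquad b_2\le a_3,\qquad b_3=n-1.$$
\end{itemize}
It is a union of cells $C_p(h)$ of $Y(h)$ itself if and only if {\rm (i)} or {\rm (ii)} holds.
\end{theorem}

Conditions (i) and (ii) are sufficient for every value of $\kappa$. The hypothesis on $\kappa$ cannot be dropped from the converse, since the Peterson variety has $\kappa=1$ and $n-2$ corners. However, the obstruction we use is local in the graph, and this gives a statement about all Hessenberg functions.

\begin{theorem}\label{thmALMOST}
The proportion of functions $h$ on $\{1,\dots,n\}$ for which $\Sing Y(h)$ is a union of Hessenberg--Schubert varieties tends to $0$ as $n\to\infty$.
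\end{theorem}

Here is the idea of the proofs. A point with matrix $A$ is singular exactly when the upper left and lower right blocks of $A$ are intertwined by a nonzero matrix with prescribed zeros. Along a cell $C_p(h')$ these two blocks vary independently. So a singular point which depends on a coincidence between the two blocks cannot lie in a Hessenberg--Schubert variety consisting of singular points.

\section{Proofs of the Main Theorems}

Fix a word $p$ and an integer $1\le m\le n/2$. We write $A'$ and $A''$ for the upper left and lower right $m\times m$ blocks of $A$, and $J$ for the corresponding block of $N$. Put $q_l=p_{n-m+l}$ for $1\le l\le m$. An $m\times m$ matrix $Z$ is {\em allowed} if $Z_{kl}=0$ whenever $p_k\not\prec q_l$. We call $m$ a {\em link} of $p$ if $p_k\prec q_k$ for all $k\le m$. A pair $k<l$ with $p_k\not\prec q_l$ is {\em forbidden}, and its {\em difference} is $l-k$.

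\begin{lemma}\label{lemSING}
Let $V\in C_p(h)$ have matrix $A$. The following are equivalent.
\begin{enumerate}
\item $V$ is a singular point of $Y(h)$.
\item Some nonzero $n\times n$ matrix $T$ commutes with $A$ and has $T_{kl}=0$ whenever $p_k\not\prec p_l$.
\item For some link $m$ of $p$, there is an allowed upper unitriangular $Z$ with $A'Z=ZA''$.
\item For $m=\lfloor n/2\rfloor$, there is a nonzero allowed $Z$ with $A'Z=ZA''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the space of matrices whose $(i,j)$ entry vanishes for $j\prec i$. Its annihilator $H^\perp$ for the trace form is spanned by the $E_{ij}$ with $i\prec j$. Let $V=gB$ and $X=g^{-1}Ng$. The equations of $Y(h)$ are reduced, and their number is the codimension. So $V$ is smooth if and only if $[X,\mathfrak{gl}_n]+H=\mathfrak{gl}_n$. This says that no nonzero element of $H^\perp$ commutes with $X$. Taking $g=uw$ gives the equivalence of (1) and (2).

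Assume (2). Since $A$ is regular nilpotent, $T$ is a polynomial in $A$. It has no constant term, because its diagonal vanishes. By transitivity of $\prec$, the matrix $T^2$ has the same prescribed zeros as $T$. Replacing $T$ by its last nonzero iterated square, we may assume $T^2=0$. After scaling,
\begin{equation}\label{eqT}
T=A^{n-m}+c_1A^{n-m+1}+\dots+c_{m-1}A^{n-1},\qquad m\le n/2.
\end{equation}
This matrix is supported in the upper right $m\times m$ corner, and its block $Z$ there is upper unitriangular. A matrix supported in that corner commutes with $A$ if and only if its block satisfies $A'Z=ZA''$. Since $Z$ is allowed and has nonzero diagonal, $m$ is a link. This proves (3). Viewing $T$ in the larger corner shows that (3) implies (4), and placing $Z$ in the corner shows that (4) implies (2).
\end{proof}

Taking $A=N$ and $Z=I$, we see that $wB$ is singular if and only if $p$ has a link. This is a restatement of the criterion in \cite[Theorem 4.3]{AI}. Next we give two conditions under which a whole cell is singular.

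\begin{lemma}\label{lemCELL}
The cell $C_p(h)$ lies in $\Sing Y(h)$ in each of the following cases.
\begin{itemize}
\item[(a)] The word $p$ has a link whose forbidden pairs have distinct differences.
\item[(b)] $p=(j,j-1,\dots,1,n,n-1,\dots,j+1)$ and $j$ is thin.
\end{itemize}
For any $j$, the word in {\rm (b)} is admissible and has $\asc(p)=e(j)$.
\end{lemma}

\begin{proof}
Let $A\in\cA_p(h)$. For (a), take $T$ as in (\ref{eqT}). The entry $Z_{kl}$ with $k<l$ is $c_{l-k}$ plus an expression in $A$ and the $c_d$ with $d<l-k$. Hence we can choose $c_1,c_2,\dots$ in turn so that all forbidden entries vanish.

For (b), the polynomials in $A$ divisible by $A^{\max(j,n-j)}$ form a space of dimension $\min(j,n-j)$. They are supported in the positions $(k,l)$ with $k\le j<l$. Exactly $e(j)$ of these positions have $p_k\not\prec p_l$. So some nonzero element of the space satisfies Lemma \ref{lemSING}(2). The last sentence of the lemma is clear.
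\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCODIM}]
We first bound the codimension from above. There is a corner $(a,b)$ with $b-a=\kappa$. The vertex $a$ has exactly $\kappa$ larger neighbors, and $b+1$ has exactly $\kappa$ smaller ones. Let $p$ start with $a$ and end with $b+1$. In between, list the connected components of the remaining vertices from lowest to highest, each in decreasing order. The lowest component contains $a-1$ if $a>1$, and the highest contains $b+2$ if $b+1<n$. Hence $p$ is admissible. It has the link $1$, and $\asc(p)=2\kappa$. By Lemma \ref{lemCELL}(a), the codimension is at most $2\kappa$. By Lemma \ref{lemCELL}(b), it is also at most $e(j)$ for every thin $j$.

Now suppose $C_p(h)$ meets the singular locus, and let $m$ be a link of $p$. The edges going up from $p_1$ are ascending, and so are the edges going down from $p_n$. By (\ref{eqDEG}) there are at least $\kappa$ of each kind. Only the edge $\{p_1,p_n\}$ can be of both kinds. Thus
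\begin{equation}\label{eqLOW}
\asc(p)\ge2\kappa-1,\qquad\text{and}\qquad \asc(p)\ge2\kappa\ \text{ if } m=1.
\end{equation}
If $m\ge2$, then (\ref{eqDEG}) also applies to $p_2$ and $p_{n-1}$. At least $\kappa-1$ edges going up from $p_2$ are ascending, and so are at least $\kappa-1$ edges going down from $p_{n-1}$. At most four edges join $\{p_1,p_2\}$ to $\{p_{n-1},p_n\}$. Hence
\begin{equation}\label{eqLOW2}
\asc(p)\ge4\kappa-6\quad\text{if } m\ge2.
\end{equation}
These two estimates prove the theorem for $\kappa\ge3$.

It remains to treat the case $\kappa\le2$ and $\asc(p)=2\kappa-1$. Put $j=p_1$. Equality in (\ref{eqLOW}) forces $m\ge2$ and $j<p_n\le h(j)=j+\kappa<n$. It also forces the subword $(p_2,\dots,p_{n-1})$ to have no ascending edge. If the vertices of this subword formed a connected set, it would be decreasing. Then $p_2=n$, which is impossible for $m\ge2$. So removing $j$ and $p_n$ disconnects the graph.

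When $\kappa=2$, removing $j$ and $j+2$ does not disconnect it. Thus $p_n=j+1$ for both values of $\kappa$. The components are $\{1,\dots,j-1\}$ and $\{j+2,\dots,n\}$, both nonempty, and $j-1\prec j+2$. Each component appears in decreasing order, and an admissible word cannot step from the second to the first. Therefore
$$p=(j,\dots,1,n,\dots,j+1),\qquad e(j)=2\kappa-1,\qquad 2\le j\le n-2.$$
If $j$ is thin, we are in the exceptional case of the theorem. This always holds for $\kappa=1$.

Suppose then that $\kappa=2$ and $\min(j,n-j)\le3$. Since $p_{j+1}=n$ and $p_j=1$, every link is at most $\min(j,n-j)$. Since $j$ is adjacent to $j+1$ and $j+2$, neither $1$ nor $2$ is a link. So the only link is $m=3$, and all three of its pairs are forbidden. By Lemma \ref{lemSING}, a point of the cell is singular only if $A'=A''$. The matrix $N+E_{13}$ lies in $\cA_p(h)$ and fails this condition. So the singular points of $C_p(h)$ have codimension at least $4$ in $Y(h)$.
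\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTOP}]
Here $4\kappa-6>2\kappa$. By (\ref{eqLOW}) and (\ref{eqLOW2}), a component of codimension $2\kappa$ is the closure of a cell with $p_1\prec p_n$ and $\asc(p)=2\kappa$. Removing two vertices leaves the graph connected, so these words are exactly the ones in the statement. Conversely, each of them is admissible, and its cell is singular by Lemma \ref{lemCELL}(a).
\end{proof}

We turn to Theorem \ref{thmUNION}. The obstruction is the following lemma. For $A\in\cA_p(h)$, let $A^\flat\in\cA_p(h)$ be obtained from $A$ by replacing its lower right block of size $\lfloor n/2\rfloor$ with that of $N$.

\begin{lemma}\label{lemFLAT}
Let $V\in C_p(h)$ have matrix $A$. Suppose $V$ lies in a Hessenberg--Schubert variety $S\subset\Sing Y(h)$. Then the points of $C_p(h)$ with matrix $A^\flat$ are singular.
\end{lemma}

\begin{proof}
Take $m=\lfloor n/2\rfloor$. Let $\Sigma$ be the set of pairs of flags $(g_1B,g_2B)$ such that $g_1^{-1}Tg_2\in H^\perp$ for some nonzero $T\in N^{n-m}\mc[N]$. This is well defined because $BH^\perp B=H^\perp$. It is closed because $T$ may be taken in a projective space.

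Consider two flags in the same Schubert cell, given by $u_1,u_2\in U$ and having matrices $A_1,A_2$. As $T$ runs over $N^{n-m}\mc[N]$, the product $u_1^{-1}Tu_2$ runs over the matrices supported in the upper right $m\times m$ corner whose block $Z$ satisfies $A_1'Z=ZA_2''$. So the pair lies in $\Sigma$ if and only if this equation has a nonzero allowed solution.

Let $S$ be the closure of $C=C_{p'}(h')$, and take two points of $C$, with matrices $A_1$ and $A_2$. The set $\cA_{p'}(h')$ is defined by prescribing individual entries. It therefore contains a matrix with upper left block $A_1'$ and lower right block $A_2''$. This is the matrix of a point of $C$, which is a singular point of $Y(h)$. By Lemma \ref{lemSING}(4), our two points form a pair in $\Sigma$. Hence $C\times C\subset\Sigma$, and so $S\times S\subset\Sigma$.

Since $S$ contains $V$, it contains the permutation flag $wB$ of the Schubert cell of $V$, which has matrix $N$. Thus $(V,wB)\in\Sigma$, so $A'Z=ZJ$ has a nonzero allowed solution. This is condition (4) of Lemma \ref{lemSING} for $A^\flat$.
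\end{proof}

To apply Lemma \ref{lemFLAT}, we need words with a single small link.

\begin{lemma}\label{lemWORD}
Let $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_m)$ be decreasing sequences of vertices with $q_m>p_1+1$, and let $M$ be the set of remaining vertices. Assume that
\begin{itemize}
\item[(a)] $P$, $Q$ and $M$ are connected;
\item[(b)] $p_k\prec q_k$ for all $k$, and each of $1,\dots,m-1$ is the difference of a forbidden pair;
\item[(c)] either $\max M\le h(p_1)$ or $h(\max M)=n$.
\end{itemize}
Let $p$ be the word consisting of $P$, then $M$ in decreasing order, then $Q$. Then $p$ is admissible, and $m$ is its only link.
\end{lemma}

\begin{proof}
Since $p_1+1\in M$, the word goes up at both junctions. So it is admissible by (a). By (b), $m$ is a link. A link $m-d$ would give $p_k\prec q_{k+d}$ for all $k\le m-d$, contrary to (b). Finally, suppose $m'$ is a link with $m<m'\le n/2$. Then $p_1\prec p_{n-m'+1}$, and the latter vertex lies in $M$. Also $p_{m+1}=\max M$ satisfies $h(p_{m+1})<n$. Together these contradict (c).
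\end{proof}

In the next lemma, $(a,b)$, $(a',b')$ and $(a'',b'')$ denote consecutive corners. Only the first two occur in (C).

\begin{lemma}\label{lemTEST}
Suppose $\kappa\ge3$ and one of the following holds.
\begin{itemize}
\item[(A)] $a'-a\le2$ and $h(b')>b''$.
\item[(B)] $a'\ge3$ and $b''-b'\ge3$.
\item[(C)] The numbers $a$, $a'-a$, $b'-b$, $n-b'$ are all at least $2$. Moreover, $(a,b)$ is the first corner or $a=2$, and $(a',b')$ is the last corner or $b'=n-2$.
\end{itemize}
Then $\Sing Y(h)$ is not a union of Hessenberg--Schubert varieties.
\end{lemma}

\begin{proof}
In each case we give $P$ and $Q$ as in Lemma \ref{lemWORD}, and a matrix $A\in\cA_p(h)$ which agrees with $N$ outside its $m\times m$ blocks $A'$ and $A''$. We show that $A'Z=ZA''$ has an allowed upper unitriangular solution and that $A'Z=ZJ$ has none. By Lemma \ref{lemSING}, $A$ is then the matrix of a singular point and $A^\flat$ is the matrix of a smooth one. Lemma \ref{lemFLAT} finishes the proof. Note that $h(a+1)=h(a')=b'\ge a'+3$, and that $h(a'+1)=b''$ in cases (A) and (B).

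\smallskip
{\em Case} (A). Take $m=3$ and
$$P=(a'+1,\ a+1,\ p_3),\qquad Q=(q_1,\ b'',\ b').$$
Here $p_3=a-1$ if $a'-a=1$ and $a>1$, and $p_3=a$ otherwise. Likewise $q_1=b''+2$ if $b''-b'=1$ and $b''<n-1$, and $q_1=b''+1$ otherwise. Then $p_k\prec q_k$ for all $k$, and all three pairs are forbidden. The vertices $p_3$ and $p_1$ differ by at most $3$, so they are adjacent. The vertices $q_3$ and $q_1$ are adjacent too, either because they differ by $3$ or because $h(b')>b''$. So we may take $A'=A''=J+E_{13}$. The only allowed upper unitriangular matrix is $I$. It solves the first equation and not the second.

\smallskip
{\em Case} (B). Take $m=4$ and
$$P=(a'+1,\ a',\ p_3,\ p_3-1),\qquad Q=(b''+1,\ b'',\ b'+1,\ b').$$
Here $p_3=2$ if $a'=3$, and $p_3=\min(a+1,a'-2)$ otherwise. Since $1\le p_4\le a$, we have $p_k\prec q_k$ for all $k$. The pairs $(1,2)$, $(1,3)$, $(1,4)$, $(2,4)$ are forbidden, and $(2,3)$ is not. The vertices $p_3$ and $p_1$ are adjacent, and so are $q_4$ and $q_2$. So we may take
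$$A'=J+E_{13},\qquad A''=J+E_{24}.$$
The allowed matrix $Z=I-E_{23}$ satisfies $A'Z=J=ZA''$. On the other hand, for an allowed upper unitriangular $Z$, the entries $(1,3)$, $(2,4)$ and $(1,4)$ of $A'Z=ZJ$ read
$$Z_{23}+1=0,\qquad Z_{34}=Z_{23},\qquad Z_{34}=0.$$
These equations are inconsistent.

\smallskip
We check the remaining hypotheses of Lemma \ref{lemWORD} in these two cases. The adjacencies already noted show that $P$ and $Q$ are connected. Every maximal run of consecutive integers in $P\cup Q$ either has length at most $2$ or contains $1$ or $n$. So successive elements of $M$ differ by at most $3$, and $M$ is connected. Condition (c) is clear if $n\in M$. Otherwise $q_1=n$. Then either $\max M<q_2=h(p_1)$, or $h(\max M)\ge h(q_2)=n$.

\smallskip
{\em Case} (C). Take $m=4$ and
$$P=(a+2,\ a+1,\ a,\ a-1),\qquad Q=(b'+2,\ b'+1,\ b',\ b'-1).$$
Then $M=[1,a-2]\cup[a+3,b'-2]\cup[b'+3,n]$, and the middle interval is nonempty. If the first interval is nonempty, then $(a,b)$ is the first corner, so $h(a-2)=b\ge a+3$. If the last interval is nonempty, then $(a',b')$ is the last corner, so $h(b'-2)=n$. Thus $M$ is connected. Its maximum is $n$ or $b'-2$, so (c) holds. We have $p_k\prec q_k$ for all $k$, and the pairs $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$ are forbidden. Since $\kappa\ge3$, we may take $A'=A''=J+E_{14}$. Then $Z=I$ solves the first equation. The entry $(1,4)$ of the second reads $Z_{24}+1=Z_{13}$, which fails for allowed $Z$.
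\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUNION}]
We first prove sufficiency. Let $V\in C_p(h)$ be singular, and take $m$ and $Z$ as in Lemma \ref{lemSING}(3). It is enough to find a cell $C_p(h')\subset\Sing Y(h)$ containing $V$.

If $r=1$, there are no forbidden pairs. If $r=2$, every forbidden pair lies in $K\times L$, where
$$K=\{k\le m\mid p_k>a_1\},\qquad L=\{l\le m\mid q_l\le b_2\}.$$
For $k\in K$ we have $a_1<p_k\le a_2$ and $q_k>b_2$. For $l\in L$ we have $p_l\le a_1$ and $b_1<q_l\le b_2$. Hence
$$|K|\le\min(a_2-a_1,\ n-b_2),\qquad |L|\le\min(a_1,\ b_2-b_1).$$
Under (ii), one of these sets has at most one element, so the forbidden pairs have distinct differences. In cases (i) and (ii), Lemma \ref{lemCELL}(a) therefore lets us take $h'=h$.

Assume (iii). Then $x\prec y$ with $x\ge3$ forces $y=n$. So at most one of $p_1,\dots,p_m$ exceeds $2$, and $m\le3$. By Lemma \ref{lemCELL}(a), we may assume that $m=3$ and that $(1,2)$ and $(2,3)$ are forbidden. Then $p_1>p_2>p_3$, and it follows that
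$$p_3=1,\qquad p_2=2,\qquad q_1=n,\qquad q_3\le b_2.$$
The pair $(1,3)$ is forbidden as well, so $Z=I$ and $A'=A''$. Since $b_2\le a_3$, we have $q_3\prec q_1$, so $A''=J$ throughout the cell. Thus $A_{13}=0$. Conversely, every point of $C_p(h)$ with $A_{13}=0$ is singular. These points form the cell $C_p(h')$, where $h'(1)=2$ and $h'(j)=h(j)$ for $j>1$.

In case (iii) the cells of $Y(h)$ itself do not suffice. Indeed, Lemma \ref{lemWORD} applies to $P=(3,2,1)$ and $Q=(n,n-1,b_2)$, with all three pairs forbidden. In the resulting cell, $N$ is the matrix of a singular point and $N+E_{13}$ is the matrix of a smooth one.

For necessity, suppose $\Sing Y(h)$ is a union of Hessenberg--Schubert varieties. Then none of (A), (B), (C) holds for $h$ or for $h^*$. If $r=2$, the failure of (C) is (ii). Let $r\ge3$, and take $1<i<r$. If $a_i-a_{i-1}$ and $b_{i+1}-b_i$ were both at most $2$, then (A) would hold. The failure of (B) for $h$ and $h^*$ therefore leaves two alternatives:
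\begin{itemize}
\item[$(\ast)$] $b_{i+1}-b_i\ge3$ and $a_i=2$, so that $i=2$;
\item[$(\ast\ast)$] $a_i-a_{i-1}\ge3$ and $b_i=n-2$, so that $i=r-1$.
\end{itemize}
Hence $r\le4$. If $r=4$, then $(\ast)$ holds for $i=2$ and $(\ast\ast)$ holds for $i=3$. But then (C) holds for the second and third corners, a contradiction.

So $r=3$, and by duality we may assume $(\ast)$. Then $a_1=1$ and $a_2=2$. The failure of (A) gives $h(b_2)\le b_3$, that is, $b_2\le a_3$. Hence $a_3-a_2\ge b_2-a_2\ge3$. The failure of (C) for the last two corners now forces $b_3=n-1$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmALMOST}]
Cases (A) and (B) of Lemma \ref{lemTEST} use the hypothesis $\kappa\ge3$ only locally. Suppose $4\le a$ and $b''\le n-4$. Then their proofs need only that vertices of $[a-3,b''+4]$ which differ by at most $3$ are adjacent. These assumptions are self-dual. Under them, either (A) holds, or (B) holds for $h$ or for $h^*$. So it suffices to show that almost every $h$ has three consecutive corners of this kind.

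The functions $h$ correspond to the simple walks of length $2n$ from $0$ to $0$ which are positive in between. The $j$-th down step ends at time $j+h(j)$ and height $h(j)-j$. After rescaling, a uniformly random such walk converges in law to the Brownian excursion \cite{KAI}, which is continuous and is positive on $(0,1)$. So, with probability tending to $1$,
$$3\le h(j)-j\le n^{2/3}\qquad\text{for all } j \text{ with } n/4\le j\le3n/4.$$
If $h(j)<n$, then $h(h(j))>h(j)$, so there is a corner $(a,b)$ with $j\le a<h(j)$. Hence there are three consecutive corners whose coordinates are all $n/2+O(n^{2/3})$. For large $n$, these corners have the required property.
\end{proof}

\section{Two Examples}

The first example exhibits a component of the singular locus which is not a Hessenberg--Schubert variety.

\medskip
\noindent
{\bf Example 1.} Let $h=(3,4,5,6,6,6)$. Then $\dim Y(h)=9$, $\kappa=2$, and no $j$ is thin. By Theorem \ref{thmCODIM}, the singular locus has dimension $5$. The word $p=(3,2,1,6,5,4)$ has a cell of dimension $6$. Its only link is $3$, and all three pairs are forbidden. So a point of this cell is singular exactly when
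$$A_{13}=A_{46}.$$
The closure of this hypersurface is an irreducible component of $\Sing Y(h)$. By Lemma \ref{lemFLAT}, a point with $A_{13}=A_{46}\ne0$ lies in no Hessenberg--Schubert variety contained in $\Sing Y(h)$. \qed

\medskip
\noindent
{\bf Example 2.} Let $h(j)=\min(j+2,n)$, with $n\ge4$. Then $\kappa=2$, and $e(j)=3$ for $2\le j\le n-2$. A thin $j$ exists if and only if $n\ge8$. So the singular locus has codimension $4$ for $4\le n\le7$, and codimension $3$ for $n\ge8$. In particular, the cell of $(j,\dots,1,n,\dots,j+1)$ consists of singular points when $4\le j\le n-4$. For $j=3$ and $n\ge6$, it contains both singular and smooth points. \qed

\medskip
Example 2 shows that, when $\kappa\le2$, the behavior of a cell depends on how far a narrow place in the graph lies from the two ends. We have not classified all the functions with $\kappa\le2$ whose singular locus is a union of Hessenberg--Schubert varieties. We expect such a classification to involve inequalities like the one defining a thin $j$.

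{\footnotesize
\begin{thebibliography}{99}

\bibitem{ADGH} H.\ Abe, L.\ DeDieu, F.\ Galetto and M.\ Harada: {\em Geometry of Hessenberg varieties with applications to Newton--Okounkov bodies}, Selecta Math. (N.S.) {\bf 24} (2018), 2129--2163.

\bibitem{AI} H.\ Abe and E.\ Insko: {\em On singularity and normality of regular nilpotent Hessenberg varieties}, arXiv:2212.13817.

\bibitem{AT} D.\ Anderson and J.\ Tymoczko: {\em Schubert polynomials and classes of Hessenberg varieties}, J. Algebra {\bf 323} (2010), 2605--2623.

\bibitem{DPS} F.\ De Mari, C.\ Procesi and M. A.\ Shayman: {\em Hessenberg varieties}, Trans. Amer. Math. Soc. {\bf 332} (1992), 529--534.

\bibitem{EPS} L.\ Escobar, M.\ Precup and J.\ Shareshian: {\em Hessenberg varieties of codimension one in the flag variety}, preprint (2022).

\bibitem{SGA} A.\ Grothendieck: {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam, 1968.

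\bibitem{HS} T.\ Horiguchi and T.\ Shirato: {\em Coordinate rings of regular nilpotent Hessenberg varieties in the open opposite Schubert cell}, arXiv:2302.06041.

\bibitem{IPW} E.\ Insko, M.\ Precup and A.\ Woo: {\em Regular Hessenberg varieties for the minimal indecomposable Hessenberg space}, arXiv:2411.17487.

\bibitem{IY} E.\ Insko and A.\ Yong: {\em Patch ideals and Peterson varieties}, Transform. Groups {\bf 17} (2012), 1011--1036.

\bibitem{KAI} W. D.\ Kaigh: {\em An invariance principle for random walk conditioned by a late return to zero}, Ann. Probab. {\bf 4} (1976), 115--121.

\bibitem{KOS} B.\ Kostant: {\em Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. (N.S.) {\bf 2} (1996), 43--91.

\bibitem{TYM} J.\ Tymoczko: {\em Linear conditions imposed on flag varieties}, Amer. J. Math. {\bf 128} (2006), 1587--1604.

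\end{thebibliography}}

\end{document}
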